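\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\walk}[1]{\overset{#1}{\rightsquigarrow}}
\DeclareMathOperator{\ex}{ex}

\title{The Tur\'an density of long tight cycles by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\CC_\ell$ be the $3$-uniform tight cycle of length $\ell$. Kam\v{c}ev, Letzter and Pokrovskiy proved that its Tur\'an density is $2\sqrt3-3$ whenever $\ell$ is large and not a multiple of $3$. Their proof is a long stability argument, and the later extensions to short cycles depend on computer calculations.

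\medskip\noindent
We give a short elementary proof, valid for all such $\ell\ge 38$. It rests on a single weighted count over the pairs of vertices, and uses no symmetrisation, stability, induction or computation.
\end{abstract}

\section{Introduction}

Given a $3$-uniform hypergraph (or \emph{$3$-graph}) $\FF$, let $\ex(n,\FF)$ be the largest number of edges in an $n$-vertex $3$-graph with no copy of $\FF$. The limit $\pi(\FF)=\lim_{n\to\infty}\ex(n,\FF)/\binom n3$ is the \emph{Tur\'an density} of $\FF$. For graphs, the corresponding limit is given by the Erd\H{o}s--Stone theorem. No such formula is available for $3$-graphs; see Keevash's survey~\cite{keevash}.

The \emph{tight cycle} $\CC_\ell$, for $\ell\ge4$, has vertex set $\mathbb Z/\ell\mathbb Z$ and edges $\{i,i+1,i+2\}$. When $3\mid\ell$ it is tripartite and has Tur\'an density zero. For all other lengths, the following construction of Mubayi and R\"odl~\cite{MR} shows that $\pi(\CC_\ell)\ge2\sqrt3-3$.

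\begin{example}[The iterated blow-up]\label{ex:lower}
Let $\gamma=1/(1+\sqrt3)$ and $\beta=1-\gamma=\sqrt3\,\gamma$. Among $n$ vertices, choose disjoint sets $X_0,X_1,\dots$ with $|X_i|=\lfloor\beta\gamma^in\rfloor$. For all $i<j$, make every triple with two vertices in $X_i$ and one in $X_j$ an edge, and call $i$ its \emph{level}.

Any two vertices of an edge determine its level, so the edges of a copy of $\CC_\ell$ have a common level $i$. Each of these $\ell$ edges has exactly one vertex outside $X_i$, and each vertex of the cycle lies in three of them. Hence $3\mid\ell$.

For fixed $i$, there are $(3\beta^2\gamma^{3i+1}+o(1))\binom n3$ edges of level $i$. Summing over $i$, we find that if $3\nmid\ell$ then
\[
\pi(\CC_\ell)\ge\frac{3\beta^2\gamma}{1-\gamma^3}=\frac{9}{(1+\sqrt3)^3-1}=2\sqrt3-3.
\]
\end{example}

The main theorem of Kam\v{c}ev, Letzter and Pokrovskiy~\cite{KLP} says that equality holds once $\ell$ is sufficiently large. We give a new proof of this theorem, with an explicit threshold.

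\begin{theorem}\label{thm:main}
If $\ell\ge38$ and $3\nmid\ell$, then $\pi(\CC_\ell)=2\sqrt3-3$.
\end{theorem}

The only result that we quote is the standard blow-up theorem, Theorem~\ref{thm:blowup} below.

\subsection*{Related results}

The proof in~\cite{KLP} passes to a subhypergraph of bounded diameter and colours its pairs so that the edges become induced out-stars of an oriented graph. The maximum density of such stars is $2\sqrt3-3$, by results of Falgas-Ravry and Vaughan~\cite{FRV} and Huang~\cite{huang}. Some edges are lost in passing to the subhypergraph, and most of~\cite{KLP} is devoted to removing this error, by means of a stability theorem for out-stars and an analysis of extremal hypergraphs. Similar strategies were used by Balogh and Luo~\cite{BL} for long tight cycles minus an edge, and by Sankar~\cite{sankar} for long $4$-uniform tight cycles.

Bodn\'ar, Le\'on, Liu and Pikhurko~\cite{BLLP} extended the theorem to all $\ell\ge7$ with $3\nmid\ell$. The case $\ell=5$, known as the Mubayi--R\"odl conjecture, was recently settled by Graham; see Dvo\v{r}\'ak, Lidick\'y, Pfender and Volec~\cite[Theorem~2]{DLPV}, who also reprove it. These results cover more lengths than Theorem~\ref{thm:main}, but they rely on computer-generated flag algebra certificates.

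\section{Proof overview}\label{sec:overview}

As in~\cite{KLP}, we begin by allowing cycles to repeat vertices. A \emph{homomorphism} from $\FF$ to $\HH$ is a map $V(\FF)\to V(\HH)$ that sends edges to edges. Let $\ex_{\hom}(n,\FF)$ be the largest number of edges in an $n$-vertex $3$-graph admitting no homomorphism from $\FF$. The following is a well-known consequence of supersaturation.

\begin{theorem}[Blow-up theorem; see {\cite[Section~2]{keevash}}]\label{thm:blowup}
Every $3$-graph $\FF$ satisfies $\pi(\FF)=\lim_{n\to\infty}\ex_{\hom}(n,\FF)/\binom n3$.
\end{theorem}

A \emph{pseudopath} of \emph{length} $k$ from $v_0v_1$ to $v_kv_{k+1}$ is a sequence of vertices $v_0v_1\dots v_{k+1}$, possibly with repetitions, in which any three consecutive terms form an edge. If $v_k=v_0$ and $v_{k+1}=v_1$, we call it a \emph{pseudocycle}. A pseudocycle of length $\ell$ is thus the same as a homomorphism from $\CC_\ell$.

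For distinct vertices $x,y$ of a $3$-graph $\HH$, let $N(xy)=\{z:xyz\in E(\HH)\}$ and $d(xy)=|N(xy)|$. The proof is built on the following definition.

\begin{definition}\label{def:apex}
Let $\HH$ be a $3$-graph.
\begin{enumerate}
\item[(i)] An unordered pair $yz$ is \emph{blue} if $xyz$, $xyu$ and $xzu$ are edges for some vertices $x,u$.
\item[(ii)] There is an \emph{arc} $x\to y$ if $xyz$ is an edge for some $z$ such that $yz$ is blue.
\item[(iii)] The vertex $x$ is an \emph{apex} of the edge $xyz$ if $x\to w$ for some $w\in N(xy)\cup N(xz)$.
\end{enumerate}
\end{definition}

In Example~\ref{ex:lower}, if we ignore the last few sets, the blue pairs are those inside a set $X_i$, the arcs go from later sets to earlier ones, and the apex of an edge is its vertex in the later set. In a general $3$-graph an edge may have several apexes, or none.

The picture of blue pairs, arcs and apexes comes from the good colourings of~\cite{KLP}. So does the idea, used in Section~\ref{sec:apex}, of reading the colour of a pair from the length of a pseudopath that reverses it. The difference is that Definition~\ref{def:apex} is local, and we never extend it to a colouring of all pairs. Any conflict between two apexes therefore involves boundedly many vertices, and it produces short pseudocycles.

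\begin{lemma}\label{lem:apex}
If some edge of a $3$-graph $\HH$ has two apexes, then $\HH$ has a pseudocycle of length $\ell$ for every $\ell\ge38$ with $3\nmid\ell$.
\end{lemma}

The main new point is that the absence of such conflicts already gives the sharp bound.

\begin{lemma}\label{lem:count}
If every edge of an $n$-vertex $3$-graph $\HH$ has at most one apex, then $e(\HH)\le(2\sqrt3-3)\,n^3/6$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Lemmas~\ref{lem:apex} and~\ref{lem:count}]
The two lemmas give $\ex_{\hom}(n,\CC_\ell)\le(2\sqrt3-3)\,n^3/6$ for every $n$. Hence $\pi(\CC_\ell)\le2\sqrt3-3$ by Theorem~\ref{thm:blowup}. Example~\ref{ex:lower} gives the reverse inequality.
\end{proof}

\section{Finding short pseudocycles}\label{sec:apex}

For ordered pairs $ab$ and $cd$, write $ab\walk{k}cd$ if there is a pseudopath of length $k$ from $ab$ to $cd$. Pseudopaths can be concatenated, and their lengths add. Call a pair $yz$ \emph{$k$-reversible} if both $yz\walk{k}zy$ and $zy\walk{k}yz$.

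\begin{proof}[Proof of Lemma~\ref{lem:apex}]
We make three observations.
\begin{enumerate}
\item[(a)] \emph{Every blue pair $yz$ is $6$-reversible.}

With $x,u$ as in Definition~\ref{def:apex}(i), use the pseudopaths $y\,z\,x\,u\,y\,x\,z\,y$ and $z\,y\,x\,u\,z\,x\,y\,z$.

\item[(b)] \emph{If $xyw$ and $xyz$ are edges and $yw$ is $k$-reversible, then $yz$ is $(k+6)$-reversible.}

The pseudopaths $y\,z\,x\,y\,w$ and $z\,y\,x\,w\,y$ show that $yz\walk3yw$ and $zy\walk3wy$, even if $w=z$. The same holds with $w$ and $z$ exchanged. Hence
\[
yz\walk3yw\walk{k}wy\walk3zy\qquad\text{and}\qquad zy\walk3wy\walk{k}yw\walk3yz.
\]

\item[(c)] \emph{If $x$ is an apex of the edge $xyz$, then $yz$ is $18$-reversible.}

By symmetry between $y$ and $z$, we may assume that $x\to w$ with $w\in N(xy)$. Then there is an edge $xwv$ with $wv$ blue, and $wv$ is $6$-reversible by (a). Applying (b) to the edges $xwv$ and $xwy$ shows that $wy$ is $12$-reversible. Applying it to $xyw$ and $xyz$ shows that $yz$ is $18$-reversible.
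\end{enumerate}
Now let $x$ and $y$ both be apexes of an edge $xyz$. By (c), the pairs $yz$ and $xz$ are $18$-reversible. Joining the reversals by pseudopaths inside the edge $xyz$, we get
\[
zy\walk{18}yz\walk1zx\walk{18}xz\walk1zy
\qquad\text{and}\qquad
yz\walk{18}zy\walk2xz\walk{18}zx\walk2yz.
\]
These are pseudocycles of lengths $38$ and $40$. Each can be lengthened by any multiple of $3$, since $zy\walk3zy$ and $yz\walk3yz$. This gives all the required lengths.
\end{proof}

\section{Bounding the number of edges}\label{sec:count}

Suppose that every pair is given weight $n$ and shares it equally among the edges that contain it. If the three pairs of an edge have disjoint neighbourhoods, then that edge receives at least $9$. This is a form of the standard argument for de Caen's bound $\pi(K_4^-)\le1/3$~\cite{decaen}, where $K_4^-$ is the $3$-graph with four vertices and three edges. We need each edge to receive only $3+2\sqrt3$, but two of its neighbourhoods may overlap. To compensate, we move some weight onto the arcs: whenever $x\to v$ and $y\to v$, the pair $xy$ passes half a unit to each of $xv$ and $yv$.

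\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $V=V(\HH)$. For $v\in V$, put $N^+(v)=\{w:v\to w\}$ and $d^-(v)=|\{w:w\to v\}|$. For $(x,y)\in V^2$, where $x=y$ is allowed, define
\[
\omega(x,y)=\big|V\setminus\big(N^+(x)\cap N^+(y)\big)\big|
+\tfrac12\,\mathbf 1_{x\to y}\,d^-(y)+\tfrac12\,\mathbf 1_{y\to x}\,d^-(x).
\]
The function $\omega$ is symmetric and non-negative. Both $\sum_{x,y}|N^+(x)\cap N^+(y)|$ and $\sum_{x,y}\mathbf 1_{x\to y}\,d^-(y)$ are equal to $\sum_vd^-(v)^2$, so
\begin{equation}\label{eq:total}
\sum_{(x,y)\in V^2}\omega(x,y)=n^3.
\end{equation}

\begin{claim}\label{claim:edge}
Every edge $xyz$ satisfies
\[
s(xyz):=\frac{\omega(x,y)}{d(xy)}+\frac{\omega(x,z)}{d(xz)}+\frac{\omega(y,z)}{d(yz)}\ge3+2\sqrt3.
\]
\end{claim}

\begin{proof}
Label the edge so that neither $y$ nor $z$ is an apex. Let $A=N(xy)$, $B=N(xz)$ and $C=N(yz)$, and denote their sizes by $a,b,c\ge1$. By the choice of labels,
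\begin{equation}\label{eq:nonapex}
N^+(y)\cap(A\cup C)=\emptyset\qquad\text{and}\qquad N^+(z)\cap(B\cup C)=\emptyset.
\end{equation}
If $u\in A\cap C$, then the edges $yxz$, $yxu$, $yzu$ make $xz$ blue, and so $y\to z$. Since $z\in A$, this contradicts~\eqref{eq:nonapex}. Thus $A\cap C=\emptyset$, and likewise $B\cap C=\emptyset$. Together with~\eqref{eq:nonapex}, this gives
\begin{align*}
\omega(x,y)&\ge a+c+\tfrac12\,\mathbf 1_{x\to y}\,d^-(y),\\
\omega(x,z)&\ge b+c+\tfrac12\,\mathbf 1_{x\to z}\,d^-(z),\\
\omega(y,z)&\ge c+|A\cup B|.
\end{align*}

If $A\cap B=\emptyset$, then $|A\cup B|=a+b$, and so
\[
s(xyz)\ge3+\Big(\frac ca+\frac ac\Big)+\Big(\frac cb+\frac bc\Big)\ge7>3+2\sqrt3.
\]

If $A\cap B\ne\emptyset$, then $yz$ is blue. Hence every vertex of $C$, including $x$, sends arcs to both $y$ and $z$, and in particular $d^-(y),d^-(z)\ge c$. Using $|A\cup B|\ge(a+b)/2$ and the AM--GM inequality, we obtain
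\[
s(xyz)\ge3+\Big(\frac{3c}{2a}+\frac a{2c}\Big)+\Big(\frac{3c}{2b}+\frac b{2c}\Big)\ge3+2\sqrt3.\qedhere
\]
\end{proof}

Now sum over all edges. An unordered pair $xy$ lies in exactly $d(xy)$ edges, so Claim~\ref{claim:edge} and~\eqref{eq:total} give
\[
(3+2\sqrt3)\,e(\HH)\le\sum_{e\in E(\HH)}s(e)=\sum_{\{x,y\}:\,d(xy)>0}\omega(x,y)\le\frac{n^3}2.
\]
As $(3+2\sqrt3)(2\sqrt3-3)=3$, the lemma follows.
\end{proof}

\section{Open problems}

It would be interesting to have a computer-free proof for the lengths $5\le\ell\le37$ with $3\nmid\ell$. The length enters our upper bound only through Lemma~\ref{lem:apex}, where we have not optimised the constant. That lemma does, however, fail for $\ell=5$: the complete $3$-graph on four vertices has no pseudocycle of length $5$, although each of its edges has three apexes.

Our argument concerns the density, and it does not recover the finer results of~\cite{KLP,BLLP}, which determine the extremal number for suitable families of pseudocycles up to an additive constant. Can these be obtained by studying the edges for which Claim~\ref{claim:edge} is nearly tight?

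\end{document}
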